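# Global Existence and Exponential Stability for the Compressible Navier–Stokes System with Arbitrary Temperature-Dependent Viscosity and Large Temperature Variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional ideal polytropic gas between insulated walls, whose viscosity and heat conductivity are arbitrary positive functions of the temperature. All Chapman–Enskog laws are included. For $H^1$ data of any size, we prove that the strong solution is global, stays away from vacuum and zero temperature, and converges exponentially to equilibrium, provided that the heat capacity or the conductivity is large in terms of the data. The initial temperature need not be close to a constant, so the viscosity may vary across the gas by an arbitrarily large factor. For the limiting system with adiabatic exponent one, the result holds for all data without any condition. The main tool is an estimate for the time integral of the stress divided by the viscosity along a single particle path. It requires no bound on the density and replaces Kazhikhov's representation formula.

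Math Subject Classification: 35Q35; 76N10.

## 1 Introduction

In the Lagrangian mass coordinate $x\in(0,1)$, a viscous heat-conducting gas moving in one dimension obeys
$$v_t=u_x,\tag{1.1}$$
$$u_t+P_x=\Big(\mu\frac{u_x}{v}\Big)_x,\tag{1.2}$$
$$\Big(e+\frac{u^2}2\Big)_t+(Pu)_x=\Big(\kappa\frac{\theta_x}v+\mu\frac{uu_x}v\Big)_x.\tag{1.3}$$
Here $v>0$ is the specific volume, $u$ the velocity and $\theta>0$ the temperature. For an ideal polytropic gas with gas constant $R>0$ and adiabatic exponent $\gamma>1$, the pressure and the internal energy are
$$P=\frac{R\theta}{v},\qquad e=c_v\theta,\qquad c_v=\frac R{\gamma-1}.\tag{1.4}$$
We take the viscosity and the heat conductivity in the form
$$\mu=\mu(\theta),\qquad \kappa=\Lambda k(\theta),\tag{1.5}$$
where $\Lambda\ge1$ is a constant and $\mu,k\in C^2(0,\infty)$ are positive. Nothing is assumed about their behavior at zero or at infinity. The initial and boundary conditions are
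$$(v,u,\theta)|_{t=0}=(v_0,u_0,\theta_0),\qquad u=\theta_x=0\quad\text{at }x=0,1.\tag{1.6}$$

Laws of the form (1.5) come from kinetic theory [2]. A repulsive potential $r^{-a}$ gives $\mu,\kappa\propto\theta^{1/2+2/a}$. For polyatomic gases, Eucken's relation makes $\kappa$ comparable to $c_v\mu$, so that the Prandtl number is of order one. In (1.5) this corresponds to $\Lambda=1/(\gamma-1)$.

For constant viscosity the large-data theory is well developed. Kazhikhov and Shelukhin [7] proved global existence for constant $\mu$ and $\kappa$; see [1] for the large-time behavior. The conductivity $\kappa\propto\theta^\beta$ was treated by Jenssen and Karper [6] and by Pan and Zhang [13]. Huang and Shi [5] then obtained time-independent bounds and exponential stability for every $\beta>0$ and arbitrary $H^1$ data. The bounds on $v$ in this theory depend on $\mu$ being constant, and temperature-dependent viscosity is singled out in [5, 6] as the main difficulty.

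For temperature-dependent viscosity, the large-data results for strong solutions in the literature are of three kinds.

- Liu, Yang, Zhao and Zou [11] proved a theorem of Nishida–Smoller type [12] for the Cauchy problem, with general $\mu(\theta)$, $\kappa(\theta)$ and with $\gamma-1$ small in terms of the data. Their hypotheses force $\theta_0$ to be close to a constant in $H^3$. Wan and Wang [15] treated symmetric flows in the same spirit.
- Wang and Zhao [16], with an additional density factor, and Sun, Zhang and Zhao [14] considered $\mu\propto\theta^\alpha$ with $\alpha$ small in terms of the data.
- Li, Lu and Shang [10] and Chen [3] considered power laws and perturbations of a given size around a sufficiently high temperature. The result of [3] includes the Chapman–Enskog exponents.

In each case the assumptions make the relative variation of $\mu(\theta_0)$ small. Our aim is to remove this restriction, for arbitrary laws and for the same class of data as in [5].

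By a strong solution on $[0,T]$ we mean a solution with $v,\theta>0$ and
$$(v,u,\theta)\in C([0,T];H^1),\qquad u_t,\ \theta_t,\ u_{xx},\ \theta_{xx}\in L^2((0,1)\times(0,T)).\tag{1.7}$$

**Theorem 1.1.** *For every $K\ge1$ there are positive constants $\Lambda_0$, $C$ and $\eta$, depending only on $K$, $R$, $\mu$ and $k$, with the following property. Suppose that*
$$\|(v_0,u_0,\theta_0)\|_{H^1}\le K,\qquad u_0\in H^1_0,\qquad v_0\ge K^{-1},\qquad\theta_0\ge K^{-1},\tag{1.8}$$
*and that*
$$1<\gamma\le2,\qquad\Lambda\ge1,\qquad \frac1{\gamma-1}+\Lambda\ge\Lambda_0.\tag{1.9}$$
*Then (1.1)–(1.6) has a unique global strong solution. For all $x\in[0,1]$ and $t\ge0$,*
$$C^{-1}\le v(x,t)\le C,\qquad C^{-1}\le\theta(x,t)\le C,\tag{1.10}$$
$$\|(v-v_\infty,u,\theta-\theta_\infty)(t)\|_{H^1}\le C\exp\big(-\eta\min\{1,(\gamma-1)\Lambda\}\,t\big),\tag{1.11}$$
*where $v_\infty=\int_0^1v_0\,dx$ and $\theta_\infty=\int_0^1\big(\theta_0+\frac{u_0^2}{2c_v}\big)dx$.*

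When $\gamma\to1$ with $\Lambda=1/(\gamma-1)$, the temperature does not become constant. The limit is
$$v_t=u_x,\qquad u_t+\Big(\frac{R\theta}v\Big)_x=\Big(\frac{\mu(\theta)u_x}v\Big)_x,\qquad R\theta_t=\Big(\frac{k(\theta)\theta_x}v\Big)_x.\tag{1.12}$$

**Theorem 1.2.** *For every $K$ and all data satisfying (1.8), the problem (1.12), (1.6) has a unique global strong solution. It satisfies (1.10) and converges exponentially in $H^1$ to $(v_\infty,0,\int_0^1\theta_0\,dx)$. The solutions of Theorem 1.1 with $\Lambda=1/(\gamma-1)$ converge to it uniformly on $[0,1]\times[0,\infty)$ as $\gamma\to1$.*

**Remark 1.1.** With $\Lambda=1$, Theorem 1.1 gives the conclusion of [11] on a bounded interval, without the nearly isothermal assumption and with $H^1$ in place of $H^3$. The threshold for $\gamma$ is uniform in $\Lambda$, so the scaling with fixed Prandtl number is covered as well. Taking $\Lambda$ large covers every $\gamma\in(1,2]$, in particular $\gamma=5/3$.

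**Remark 1.2.** The constant $\Lambda_0$ depends on $K$, as do the thresholds in the works listed above. We therefore do not settle whether all large solutions are global for one fixed gas, such as monatomic Maxwellian molecules with their physical Prandtl number.

We comment on the proof. The main case is that of small $\gamma-1$ and a Prandtl number of order one, where there are two obstacles.

First, a nonuniform temperature stores available energy of order $(\gamma-1)^{-1}$. The usual entropy estimate therefore gives no uniform bound even for the kinetic energy.

Second, bounds on $v$ require control of $\int\sigma/\mu(\theta)\,dt$ at a fixed particle, where $\sigma$ is the total stress. The momentum equation controls only $\int\sigma\,dt$, and no bound on $\theta_t$ is available.

To overcome the second obstacle, we expand $1/\mu(\theta)$ at the particle in a telescoping series of averages over dyadic intervals, as in the usual construction of Young integrals. The intervals are measured in *Eulerian length*, while the averages are taken with respect to *mass*. With this choice Hardy's inequality sums all the errors, whatever the density may be (Lemma 2.4). The same estimate bounds the time integral of the pressure, and this yields the missing energy bound (Lemma 2.5). Very small and very large thermal diffusivities are treated by perturbation arguments (Lemmas 2.6, 2.8 and 2.10).

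## 2 Proof of Theorems 1.1 and 1.2

We begin with the standard local theory (cf. [1, 14]).

**Lemma 2.1.** *Under (1.8), each of the problems (1.1)–(1.6) and (1.12), (1.6) has a unique strong solution on an interval $[0,T]$, where $T>0$ depends only on $K$ and on the coefficients of the system.*

Indeed, the frozen coefficients belong to $L^\infty(0,T;H^1)$, so the linearized equations are solvable in the class (1.7). The iteration for $(u,\theta)$ contracts in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for small $T$, because $u_x,\theta_x\in L^4(0,T;L^\infty)$. It remains to estimate a strong solution on $[0,T]$ independently of $T$. The energy identities used below are justified in the class (1.7) by mollification.

Replacing $(v,\theta,t)$ by $(v/v_\infty,R\theta,t/v_\infty)$ and renaming $\mu$, $k$ and $K$, we may assume that $R=1$ and $\int_0^1v\,dx=1$. Put $\varepsilon=\gamma-1$ and $\lambda=\varepsilon\Lambda\ge\varepsilon$. The system becomes
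$$v_t=u_x,\qquad u_t=\sigma_x,\qquad\theta_t=\lambda q_x+f,\tag{2.1}$$
where
$$\sigma=\frac{\mu u_x-\theta}v,\qquad q=\frac{k\theta_x}v,\qquad f=\varepsilon\sigma u_x.$$
System (1.12) is the case $\varepsilon=0$, $\lambda=1$, which we allow up to Lemma 2.9.

We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$ and $\|\cdot\|=\|\cdot\|_2$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $K$, $\mu$ and $k$. Set
$$\bar\theta=\int_0^1\theta\,dx,\quad A^2=\int_0^1\frac{\theta_x^2}vdx,\quad D^2=\int_0^1\frac{u_x^2}vdx,\quad\Pi^2=\int_0^1\frac{dx}v,\quad\phi=\|f\|_\infty.$$
Then
$$\operatorname{osc}\theta\le A,\qquad\|u\|_\infty\le\|u_x\|_1\le D,\qquad|\bar\theta'|\le\phi,\qquad\bar\theta+\frac\varepsilon2\|u\|^2=\theta_\infty.\tag{2.2}$$
For $s\le t$, the maximum principle gives
$$\min\theta(\cdot,s)-\int_s^t\phi\,d\tau\le\theta(x,t)\le\max\theta(\cdot,s)+\int_s^t\phi\,d\tau.\tag{2.3}$$

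We shall use Kazhikhov's identity, in the form given in [5]. Differentiating
$$\Psi(x,t)=\int_0^xu\,d\xi-\int_0^1v(z,t)\int_0^zu\,d\xi\,dz$$
in time, we find
$$\Psi_t=\sigma-\int_0^1v\sigma\,dx+\|u\|^2=\sigma+\bar\theta+\|u\|^2-\int_0^1\mu u_x\,dx,\qquad|\Psi|\le2\|u\|.\tag{2.4}$$
The definition of $\sigma$ gives
$$(\ln v)_t=\frac\sigma\mu+\frac\theta{\mu v}.\tag{2.5}$$
Consequently $n=v_x/v$ satisfies
$$n_t+\frac\theta{\mu v}\,n=\frac{u_t}\mu+\frac{\theta_x}{\mu v}\big(1-\mu'(\theta)u_x\big).\tag{2.6}$$

The next two lemmas will be used for all values of $\lambda$.

**Lemma 2.2.** *Suppose that $C^{-1}\le\theta\le C$ and that, for all $x\in[0,1]$ and $0\le s\le t\le T$,*
$$-C(1+t-s)\le\int_s^t\frac\sigma\mu(x,\tau)\,d\tau\le C-c(t-s).\tag{2.7}$$
*Then $v$ has positive upper and lower bounds depending only on these constants, $K$ and $\mu$.*

*Proof.* By (2.5),
$$v(x,t)=v_0(x)\exp\Big(\int_0^t\frac\sigma\mu d\tau\Big)+\int_0^t\frac\theta\mu(x,s)\exp\Big(\int_s^t\frac\sigma\mu d\tau\Big)ds.$$
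The upper bound follows at once. For the lower bound, keep the first term if $t\le1$, and the integral over $[t-1,t]$ otherwise. $\square$

**Lemma 2.3.** *Let $Q=\int_0^1vq^2dx$. With constants depending on the upper and lower bounds of $v$ and $\theta$,*
$$Q'+c\lambda\|q_x\|^2\le C\|u_x\|\|q\|_4^2+C\lambda^{-1}\|f\|^2,\tag{2.8}$$
$$\|q\|_4^2\le C\big(\|\theta-\psi\|_\infty\|q_x\|+\|\psi_x\|_\infty\|q\|\big)\quad\text{for every Lipschitz function }\psi.\tag{2.9}$$
*In particular,*
$$Q'+c\lambda\|q_x\|^2\le C\lambda^{-1}\big(\|u_x\|^2+\|f\|^2\big).\tag{2.10}$$

*Proof.* Since $(k\theta_x)_t=(k\theta_t)_x$ and $q$ vanishes at the boundary,
$$Q'=-2\int_0^1kq_x(\lambda q_x+f)\,dx-\int_0^1u_xq^2dx.$$
This gives (2.8). Next,
$$c\int_0^1q^4dx\le\int_0^1q^3\theta_x\,dx=-3\int_0^1(\theta-\psi)q^2q_x\,dx+\int_0^1\psi_xq^3dx,$$
which gives (2.9). Taking $\psi=0$ and using (2.8), we obtain (2.10). $\square$

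From now until Lemma 2.9, we assume $\lambda\le\lambda_1$ for a given $\lambda_1\ge1$, and constants may depend on $\lambda_1$. This number will be fixed by Lemma 2.10, whose proof uses only what precedes. We also make the a priori assumption
$$\mathcal F(T):=\int_0^T\big(\phi+\lambda^{-1}\phi^2\big)dt\le\frac1{2K}.\tag{2.11}$$
By (2.3), and by multiplying the temperature equation by $\theta$, we get
$$\frac1{2K}\le\theta\le C,\qquad\lambda\int_0^TA^2dt\le C.\tag{2.12}$$

The following is the key estimate. Its constant does not depend on any bound for $v$.

**Lemma 2.4.** *For every $x_*\in[0,1]$ and $0\le s\le t\le T$,*
$$\begin{aligned}&\Big|\int_s^t\frac\sigma\mu(x_*,\tau)\,d\tau+\int_s^t\frac{\bar\theta+\|u\|^2}{\mu(\bar\theta)}\,d\tau\Big|\\&\qquad\le C\big(\|u(s)\|+\|u(t)\|\big)+C\int_s^t\big[A\Pi+(1+\|u\|)AD+\phi D\big]d\tau.\end{aligned}\tag{2.13}$$

*Proof.* Extend $v,\theta$ evenly and $u$ oddly to $2$-periodic functions of $x$. By the boundary conditions, (2.1) holds on $\mathbb R$. In this proof, integrals without limits are over $\mathbb R$.

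First, we introduce the dyadic intervals. Let
$$y(x,t)=\int_{x_*}^xv\,d\xi,\qquad r_j=2^{-j},\qquad I_j(t)=\{x:|y(x,t)|<r_j\},\qquad j\ge0.$$
Then $y_t=u-u(x_*,t)$. Since $y(x+2,t)=y(x,t)+2$, the interval $I_0$ has length $2$. For a function $w$ with $|w|$ even and $2$-periodic, put
$$[w]_j=r_j^{-1/2}\int_{I_j}|w|\,dx.$$
We have $\int_{I_i\setminus I_{i+1}}v\,dx=r_i$, so the Cauchy–Schwarz inequality gives
$$[w]_j\le\sum_{i\ge j}2^{(j-i)/2}\Big(\int_{I_i\setminus I_{i+1}}\frac{w^2}vdx\Big)^{1/2}.$$
Young's convolution inequality now yields Hardy's inequality $\sum_j[w]_j^2\le C\int_0^1w^2/v\,dx$. In particular,
$$\sum_j[\theta_x]_j^2\le CA^2,\qquad\sum_j[u_x]_j^2\le CD^2,\qquad\sum_j[v\sigma]_j^2\le C(D^2+\Pi^2).\tag{2.14}$$
The oscillations of $u$ and $\theta$ on $I_j$ are at most $r_j^{1/2}[u_x]_j$ and $r_j^{1/2}[\theta_x]_j$, respectively.

Let $\chi(z)=(1-z^2)_+^2$ and $\chi_j=\chi(y/r_j)$. Since $|\chi'|\le4\sqrt\chi$,
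$$|\partial_x\chi_j|\le4r_j^{-1}v\,\mathbf 1_{I_j},\qquad|\partial_t\chi_j|\le4r_j^{-1/2}[u_x]_j\sqrt{\chi_j}.\tag{2.15}$$
Define the masses and the averages
$$M_j=\int\chi_j\,dx,\qquad U_j=\frac1{M_j}\int\chi_ju\,dx,\qquad\Theta_j=\frac1{M_j}\int\chi_j\theta\,dx.$$
Then $\chi_{j+1}\le\chi_j$ and $0<M_{j+1}\le M_j\le2$. By the Cauchy–Schwarz inequality on $I_0$,
$$\int\sqrt{\chi_j}\,dx\le\sqrt{2M_j},\qquad\int\sqrt{\chi_j}\,|u-U_j|\,dx\le2\|u\|.\tag{2.16}$$

Next, we express $\sigma(x_*,t)$ at each scale as a time derivative plus a remainder. Let $H_j=\mathbf 1_{\{x>x_*\}}-b_j$, where $b_j(t)\in[0,1]$ is chosen so that $\int H_j\chi_j\,dx=0$. Put
$$Z_j=\int H_j\chi_ju\,dx=\int H_j\chi_j(u-U_j)\,dx.$$
These two expressions give
$$|Z_j|\le CM_j^{1/2}\|u\|,\qquad|Z_j|\le M_jr_j^{1/2}[u_x]_j.\tag{2.17}$$
We have $M_jb_j'=\int H_j\partial_t\chi_j\,dx$ and $\chi_j(x_*,t)=1$. Hence the momentum equation gives
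$$\sigma(x_*,t)=-Z_j'+S_j,\qquad S_j=\int H_j\big[(u-U_j)\partial_t\chi_j-\sigma\partial_x\chi_j\big]dx.\tag{2.18}$$
By (2.15) and (2.16),
$$|S_j|\le Cr_j^{-1/2}\big([v\sigma]_j+\|u\|[u_x]_j\big).\tag{2.19}$$
The temperature equation gives
$$M_j\Theta_j'=\int\big[(\theta-\Theta_j)\partial_t\chi_j-\lambda q\,\partial_x\chi_j+f\chi_j\big]dx.$$
Since $v|q|\le C|\theta_x|$, it follows in the same way that
$$|\Theta_j'|\le CM_j^{-1/2}[u_x]_j[\theta_x]_j+CM_j^{-1}r_j^{-1/2}[\theta_x]_j+\phi.\tag{2.20}$$

Now we sum over the scales. Put $g=1/\mu$, $\Theta_{-1}=\bar\theta$ and $d_j=g(\Theta_j)-g(\Theta_{j-1})$. By (2.18),
$$\big(g(\Theta_J)-g(\bar\theta)\big)\sigma(x_*,t)=-\frac d{dt}\sum_{j=0}^Jd_jZ_j+\sum_{j=0}^J\big(d_jS_j+d_j'Z_j\big).\tag{2.21}$$
We bound the three sums independently of $J$.

Since $|d_j|\le Cr_j^{1/2}[\theta_x]_{\max\{j-1,0\}}$, (2.19) and (2.14) give
$$\sum_j|d_jS_j|\le CA\big(\Pi+(1+\|u\|)D\big).\tag{2.22}$$

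Let $i\in\{j-1,j\}$ with $i\ge0$. Then $M_j\le M_i$ and $[u_x]_j\le\sqrt2\,[u_x]_i$. Multiply the first term in the bound (2.20) for $\Theta_i'$ by the first bound in (2.17), and the other two terms by the second. The negative powers of the masses cancel, and
$$|\Theta_i'||Z_j|\le C(1+\|u\|)[u_x]_i[\theta_x]_i+C\phi\,r_j^{1/2}[u_x]_j.$$
Also $|\Theta_{-1}'||Z_0|\le C\phi D$. Therefore
$$\sum_j|d_j'Z_j|\le C(1+\|u\|)AD+C\phi D.\tag{2.23}$$

For $j\ge1$ we have
$$M_{j-1}(\Theta_{j-1}-\Theta_j)=\int(\chi_{j-1}-\chi_j)(\theta-\Theta_j)\,dx.$$
As $\theta$ is bounded, this gives $|d_j|\le C(M_{j-1}-M_j)/M_{j-1}$. Hence, by (2.17),
$$\sum_j|d_jZ_j|\le C\|u\|\Big(1+\sum_{j\ge1}\big(M_{j-1}^{1/2}-M_j^{1/2}\big)\Big)\le C\|u\|.\tag{2.24}$$

Integrate (2.21) over $[s,t]$ and let $J\to\infty$. We have $\Theta_J\to\theta(x_*,\cdot)$ boundedly, and $\sigma(x_*,\cdot)\in L^2(0,T)$. By (2.22)–(2.24), the integral of $(g(\theta)-g(\bar\theta))\sigma$ at $x_*$ is therefore bounded by the right side of (2.13).

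Finally, multiply (2.4) by $g(\bar\theta)$ and integrate by parts in time. By (2.2),
$$\big|\Psi\,\partial_tg(\bar\theta)\big|\le C\phi D,\qquad\Big|\int_0^1\mu u_x\,dx\Big|=\Big|\int_0^1\big(\mu-\mu(\bar\theta)\big)u_x\,dx\Big|\le CAD.$$
Thus the integral of $g(\bar\theta)\big(\sigma(x_*,\cdot)+\bar\theta+\|u\|^2\big)$ obeys the same bound. Adding the two estimates proves (2.13). $\square$

Our next goal is to find a constant $B$, independent of $T$, such that
$$B^{-1}\le v\le B,\qquad\int_0^T\|u_x\|^2dt\le B.\tag{2.25}$$

**Lemma 2.5.** *If $\lambda\ge\lambda_0>0$, then (2.25) holds with a constant $B$ that depends in addition on $\lambda_0$.*

*Proof.* Constants in this proof may depend on $\lambda_0$. By (2.11) and (2.12),
$$\int_0^T(A^2+\phi+\phi^2)\,dt\le C.\tag{2.26}$$
Let
$$E=1+\frac12\|u\|^2-\bar\theta\int_0^1\ln v\,dx,\qquad\omega=\operatorname{osc}\theta.$$
Jensen's inequality gives $\int_0^1\ln v\,dx\le0$, so each term of $E$ is nonnegative. From (2.1),
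$$E'+\int_0^1\frac{\mu u_x^2}vdx=\int_0^1\frac{(\theta-\bar\theta)u_x}vdx-\bar\theta'\int_0^1\ln v\,dx.$$
Hence $E'+c_0D^2\le C\omega^2\Pi^2+C\phi E$ for some $c_0>0$.

Fix an integer $m\in[0,T)$. Let $\omega_m$ be the supremum of $\omega$ on $[m,m+1]\cap[0,T]$, and for $t$ in this interval put $E_m(t)=E(t)+c_0\int_m^tD^2d\tau$. Then
$$E_m(t)\le E(m)+C\int_m^t\phi E\,d\tau+C\omega_m^2\int_m^t\Pi^2d\tau.\tag{2.27}$$

To estimate the last integral, integrate (2.5) over $(0,1)\times(m,t)$ and apply Lemma 2.4 at every point. This gives
$$\int_m^t\Pi^2d\tau\le CE(m)+C\|u(t)\|+C\int_m^t\big[E+A\Pi+E^{1/2}AD+\phi D\big]d\tau.$$
By Young's inequality, for any $\nu>0$,
$$\int_m^t\Pi^2d\tau\le\nu E_m(t)+C_\nu E(m)+C_\nu\int_m^t(1+A^2+\phi^2)E\,d\tau.\tag{2.28}$$
Insert (2.28) in (2.27) with $\nu$ small, recalling that $\omega_m\le C$. Gronwall's inequality and (2.26) give $E_m(t)\le CE(m)$, and then (2.28) gives
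$$\int_m^t\Pi^2d\tau\le CE(m).\tag{2.29}$$
Returning to (2.27), we obtain the sharper bound
$$E_m(t)\le(1+C\beta_m)E(m),\qquad\beta_m=\omega_m^2+\int_m^{m+1}\phi\,d\tau,\tag{2.30}$$
where $\phi$ is extended by zero beyond $T$.

For $m\ge1$ and $s\in[m-1,m]$, (2.2) and (2.3) imply $\omega_m\le A(s)+2\int_{m-1}^{m+1}\phi\,d\tau$. Squaring, integrating in $s$ and using (2.26), we find $\sum_m\beta_m\le C$. Iterating (2.30) now bounds $E$, and summing (2.30) over $m$ bounds the dissipation. Together with (2.29), this yields
$$\sup_{[0,T]}E+\int_0^TD^2dt\le C,\qquad\int_s^t\Pi^2d\tau\le C(1+t-s).$$

The right side of (2.13) is therefore at most $C(1+t-s)^{1/2}$. The second integrand on its left side lies between two positive constants. This proves (2.7), and Lemma 2.2 gives (2.25). $\square$

For small $\lambda$ the bound (2.26) is lost, but the temperature then changes slowly. Put
$$h=\theta-\bar\theta v,\qquad Y^2=\|u_t\|^2+\|u_x\|^2+\|h\|^2,$$
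$$\mathcal N(T)=\sup_{[0,T]}\big(\|(v,u,\theta)\|_{H^1}^2+\|v^{-1}\|_\infty\big)+\int_0^T\big(Y^2+\lambda\|q_x\|^2\big)dt.$$
With $\Phi(z)=z-1-\ln z\ge0$, define the energy relative to pressure equilibrium,
$$\tilde E=\int_0^1\Big(\frac{u^2}2+\theta\,\Phi\Big(\frac{\bar\theta v}\theta\Big)\Big)dx=\int_0^1\Big(\frac{u^2}2+\theta\ln\frac\theta{\bar\theta v}\Big)dx.$$
Direct differentiation gives
$$\tilde E'+\int_0^1\frac{\mu u_x^2}vdx=\int_0^1\theta_t\ln\frac\theta{\bar\theta v}\,dx.\tag{2.31}$$
Below, $C_N$ and $c_N$ may depend on an a priori bound $N$, while $C$ and $c$ do not.

**Lemma 2.6.** *There is a constant $B_0$ with the following property. If $\mathcal N(T)\le N$ and $\lambda$ is small enough in terms of $N$, then (2.25) holds with $B=B_0$.*

*Proof.* By (2.1) and (2.11), $\int_0^T\|\theta_t\|^2dt\le C_N\lambda$. The logarithm in (2.31) is bounded by $C_N|h|$. Hence, for small $\lambda$,
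$$\sup_{[0,T]}\|u\|^2+\int_0^TD^2dt\le C+C_N\lambda^{1/2}\le C.\tag{2.32}$$
If $|t-s|\le1$, interpolation between $L^2$ and $H^1$ gives $\|\theta(t)-\theta(s)\|_\infty\le C_N\lambda^{1/4}$.

Now let $s\le t$ be arbitrary. Divide $[s,t]$ into at most $1+t-s$ intervals of length at most one, and freeze $1/\mu$ at the left endpoint of each. By (2.4), $|\Psi|\le C$ and $|\Psi_t|\le\|u_t\|+C$. Estimating the freezing error and summing by parts, we obtain
$$\Big|\int_s^t\frac{\Psi_t}\mu\,d\tau\Big|\le C+C_N\lambda^{1/4}(1+t-s).$$
By (2.32), $\int_s^t\big|\int_0^1\mu u_x\,dx\big|\,d\tau\le C(t-s)^{1/2}$. Thus, for small $\lambda$, dividing (2.4) by $\mu$ gives (2.7) with constants independent of $N$. Lemma 2.2 and (2.32) complete the proof. $\square$

We turn to first derivatives. To postpone the use of $v_x$, we work with the effective viscous flux, as in Hoff [4] and Li [9].

**Lemma 2.7.** *Assume (2.25), and let constants depend on $B$. There are $\delta,\eta>0$ such that, if $\mathcal F(T)\le\delta$ and $\varepsilon\le\delta$, then*
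$$\|u_x(t)\|^2+\|h(t)\|^2\le Ce^{-ct}+C\int_0^t\|\theta_t\|^2d\tau\le C.\tag{2.33}$$
*Moreover, $W=\|u_x\|^2+\|h\|^2+\lambda\|q\|^2$ satisfies, for $0\le s\le t\le T$,*
$$e^{2\eta\lambda(t-s)}W(t)+\int_s^te^{2\eta\lambda(\tau-s)}\big(Y^2+\lambda^2\|q_x\|^2\big)d\tau\le CW(s).\tag{2.34}$$

*Proof.* Let $G^2=\|u_x\|^2+\|\theta_t\|^2$. Multiplying (2.10) by $\lambda$ and using (2.11) and (2.25), we get
$$\int_0^TG^2dt\le C.\tag{2.35}$$
Put $F=\sigma+\bar\theta$. Then
$$F_x=u_t,\qquad\mu u_x=vF+h,\qquad\int_0^1h\,dx=0,\qquad\|h_t\|\le CG.$$
Since $\int_0^1vF\,dx=\int_0^1\mu u_x\,dx$, it follows that
$$\|F\|_\infty\le\|u_t\|+C\|u_x\|,\qquad\|\sigma\|_\infty+\|u_x\|_\infty\le C(1+Y).\tag{2.36}$$

We combine three estimates. First, $\tilde E$ is comparable to $\|u\|^2+\|h\|^2$, and (2.31) gives
$$\tilde E'+c\|u_x\|^2\le C\|\theta_t\|\|h\|.$$
Second, $X_1=-\int_0^1u\int_0^xh\,d\xi\,dx$ satisfies
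$$X_1'=\int_0^1\frac{(\mu u_x-h)h}vdx-\int_0^1u\int_0^xh_t\,d\xi\,dx\le-c\|h\|^2+CG^2.$$
Third, let $X_2=\frac12\int_0^1vF^2/\mu\,dx$. Multiplying $u_t=F_x$ by $u_t$ gives
$$\begin{aligned}X_2'+\|u_t\|^2&=-\frac12\int_0^1\Big(\frac v\mu\Big)_tF^2dx-\int_0^1\Big(\frac h\mu\Big)_tF\,dx\\&\le CG\|F\|_\infty(1+\|F\|)\le\frac12\|u_t\|^2+CG^2(1+X_2).\end{aligned}$$
For a small fixed $\nu_1>0$, the functional $X=\tilde E+\nu_1(X_1+X_2)$ is therefore comparable to $\|u_x\|^2+\|h\|^2$, and
$$X'+cY^2\le C\|\theta_t\|^2+CG^2X.\tag{2.37}$$
Gronwall's inequality and (2.35) prove (2.33). By (2.36), we then have $\|f\|\le C\varepsilon Y$.

Next, we improve the bound for $\|q\|_4$. Regard $a=k(\theta)/v$ as a given coefficient, and let $\vartheta$ solve $\vartheta_t=\lambda(a\vartheta_x)_x$ with Neumann conditions and initial value $\theta_0$. The maximum principle gives $|\theta-\vartheta|\le\delta$.

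We apply the De Giorgi–Nash estimate [8, Chapter III, Theorem 10.1], after even reflection and in the time variable $\lambda t$. It bounds a Hölder norm of $\vartheta(\cdot,t)$, uniformly in $t$, in terms of the upper and lower bounds of $a$ and of $\|\theta_0\|_{C^{1/2}}$ only. In (2.9), take for $\psi$ the piecewise linear interpolant of $\vartheta(\cdot,t)$ on a fine fixed mesh. Given $\nu>0$, we obtain
$$\|q\|_4^2\le\nu\|q_x\|+C_\nu\|q\|,$$
provided that $\delta$ is small in terms of $\nu$. Then (2.8) yields
$$\lambda Q'+c\lambda^2\|q_x\|^2\le C\nu^2\|u_x\|^2+C_\nu\lambda^2\|q\|^2+C\|f\|^2.\tag{2.38}$$
Multiplying the temperature equation by $\lambda(\theta-\bar\theta)$ gives
$$\lambda\frac d{dt}\|\theta-\bar\theta\|^2+c\lambda^2\|q\|^2\le C\|f\|^2.\tag{2.39}$$

Finally, let $\tilde W=X+L_1\lambda Q+L_2\lambda\|\theta-\bar\theta\|^2$, and note that $\|\theta_t\|\le\lambda\|q_x\|+C\varepsilon Y$. Choose successively $L_1$ large, $\nu$ small, $L_2$ large and $\delta$ small. Then (2.37)–(2.39) give
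$$\tilde W'+c\big(Y^2+\lambda^2\|q_x\|^2\big)\le CG^2\tilde W.$$
The functional $\tilde W$ is comparable to $W$, and $\lambda W\le C(Y^2+\lambda^2\|q_x\|^2)$ because $\|q\|\le\|q_x\|$. Gronwall's inequality and (2.35) prove (2.34). $\square$

In the next two lemmas we assume the smallness conditions of Lemma 2.7 and one of the following.

**(a)** $\lambda\ge\lambda_0>0$. Then $B$ is given by Lemma 2.5, and constants may depend on $\lambda_0$.

**(b)** $\mathcal N(T)\le N$, and $\lambda\le1$ is small enough in terms of $N$. Then $B=B_0$, and constants do not depend on $N$.

**Lemma 2.8.** *For $t\le T$,*
$$e^{2\eta\lambda t}\|q(t)\|^2+\int_0^te^{2\eta\lambda\tau}\big(Y^2+\lambda\|q_x\|^2\big)d\tau\le C.\tag{2.40}$$

*Proof.* The bound for $Y$ is (2.34) with $s=0$. In case (a), the same inequality gives the other two bounds.

In case (b), write $q_x=a\theta_{xx}+a_x\theta_x$ with $a=k/v$. We have $\|a_x\theta_x\|^2\le C_N\|\theta_x\|_\infty^2\le C_N\|\theta_{xx}\|$. Multiplying the temperature equation by $-\theta_{xx}$ gives
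$$\frac d{dt}\|\theta_x\|^2+c\lambda\|\theta_{xx}\|^2\le C_N\lambda+C\lambda^{-1}\|f\|^2.$$
Also $\|q_x\|^2\le C\|\theta_{xx}\|^2+C_N$. Let $t_*=\lambda^{-1/2}$. For $t\le\min\{t_*,T\}$ and small $\lambda$, it follows that
$$\|q(t)\|^2+\lambda\int_0^t\|q_x\|^2d\tau\le C+C_N\lambda^{1/2}\le C.$$
Since $\lambda t_*\le1$, this proves (2.40) up to time $t_*$.

If $T>t_*$, the last estimate and (2.11) give $\int_0^{t_*}\|\theta_t\|^2dt\le C\lambda$. By (2.33),
$$W(t_*)\le Ce^{-ct_*}+C\lambda\le C\lambda.$$
Apply (2.34) with $s=t_*$ and divide by $\lambda$. $\square$

We can now estimate $v_x$ and recover the a priori assumptions.

**Lemma 2.9.** *After decreasing $\eta$, we have*
$$\|(v-1,u,\theta-\theta_\infty)(t)\|_{H^1}\le Ce^{-\eta\lambda t},\qquad\mathcal N(T)\le C,\qquad\mathcal F(T)\le C\varepsilon^{1/4}.\tag{2.41}$$

*Proof.* By (2.36) and (2.40), the right side of (2.6) has $L^2$ norm at most $C(Y+\|q\|)$. Hence
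$$\frac d{dt}\|n\|^2+c\|n\|^2\le C\big(Y^2+\|q\|^2\big).$$
If $4\eta\lambda_1\le c$, this and (2.40) give $\|n\|\le Ce^{-\eta\lambda t}$. The first two assertions now follow from (2.34), (2.40), (2.2) and Poincaré's inequality.

Next, $u_{xx}=u_xn+vn_t$, so $\|u_{xx}\|\le C(Y+e^{-\eta\lambda t})$. Since $u_x$ has mean zero,
$$\|u_x\|_\infty^2\le2\|u_x\|\|u_{xx}\|\le C\min\{1,Y\}\big(Y+e^{-\eta\lambda t}\big).$$
By (2.40) and Hölder's inequality,
$$\int_0^T\|u_x\|_\infty dt\le C\lambda^{-3/4},\qquad\int_0^T\|u_x\|_\infty^2dt\le C\lambda^{-1/2},\qquad\int_0^T\|u_x\|_\infty^4dt\le C.$$
We have $\phi\le C\varepsilon(\|u_x\|_\infty+\|u_x\|_\infty^2)$ and $\varepsilon\le\lambda\le\lambda_1$. Therefore
$$\mathcal F(T)\le C\varepsilon\lambda^{-3/4}+C\varepsilon^2\lambda^{-3/2}\le C\varepsilon^{1/4}.\qquad\square$$

It remains to treat large $\lambda$. We now drop (2.11), and constants again depend only on $K$, $\mu$ and $k$.

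**Lemma 2.10.** *There is $\lambda_1\ge1$ such that, for $\lambda\ge\lambda_1$ and $0<\varepsilon\le1$, the solution is global and satisfies (1.10) and (1.11).*

*Proof.* Assume that
$$\mathcal M(T):=\sup_{[0,T]}\big(\|(v,u,\theta)\|_{H^1}^2+\|(v^{-1},\theta^{-1})\|_\infty\big)+\int_0^T\|u_{xx}\|^2dt\le N,$$
and let $\lambda$ be large in terms of $N$. Then $\|u_x\|_\infty+\phi\le C_N\|u_{xx}\|$, and (2.10) gives
$$Q'+c_N\lambda Q\le C_N\lambda^{-1}\|u_{xx}\|^2.\tag{2.42}$$
Consequently,
$$Q(t)\le Q(0)e^{-c_N\lambda t}+\frac{C_N}\lambda,\qquad\int_0^T\|\theta_x\|^2dt\le\frac{C_N}\lambda.\tag{2.43}$$

First, we bound the temperature. Put
$$\hat E=\frac1\varepsilon\ln\frac{\theta_\infty}{\bar\theta}-\int_0^1\ln v\,dx.$$
The second term is nonnegative. By (2.2), the first lies between $\|u\|^2/(2\theta_\infty)$ and $\|u\|^2/(2\bar\theta)$. Moreover,
$$\bar\theta\hat E'+\int_0^1\frac{\mu u_x^2}vdx=\int_0^1\frac{(\theta-\bar\theta)u_x}vdx.\tag{2.44}$$
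After division by $\bar\theta$, the right side has time integral at most $C_N\lambda^{-1/2}$. Hence $\hat E\le C$, which gives $\|u\|\le C$ and $C^{-1}\le\bar\theta\le C$.

For $t\le\lambda^{-1/2}$ we have $\int_0^t\phi\,d\tau\le C_N\lambda^{-1/4}$, and we use (2.3). For later times, (2.43) shows that $\theta$ is uniformly close to $\bar\theta$. Thus $C^{-1}\le\theta\le C$, and (2.44) gives $\int_0^TD^2dt\le C$.

Next, we bound $v$. Write $\bar\mu=\mu(\bar\theta)$. By (2.43), replacing $\mu$ by $\bar\mu$ in $\int_s^t\sigma/\mu\,d\tau$ causes an error of at most $C_N\lambda^{-1/2}(1+t-s)^{1/2}$. Divide (2.4) by $\bar\mu$, integrate by parts in time and use $|\bar\theta'|\le CD(D+\Pi)$. This gives
$$\Big|\int_s^t\frac\sigma\mu d\tau+\int_s^t\frac{\bar\theta+\|u\|^2}{\bar\mu}d\tau\Big|\le C\Big(1+t-s+\int_s^t\Pi^2d\tau\Big)^{1/2}.$$
Integrating (2.5) in $x$ and $t$, and using $\hat E\le C$, we deduce $\int_s^t\Pi^2d\tau\le C(1+t-s)$. Hence (2.7) holds. Lemma 2.2 gives $C^{-1}\le v\le C$, and then (2.43) gives $\|\theta_x\|\le C$.

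We now estimate $v_x$ and $u_x$. By (2.6), $w=n-u/\bar\mu$ satisfies
$$w_t+\frac\theta{\mu v}w=-\frac{\theta u}{\mu\bar\mu v}-u\Big(\frac1{\bar\mu}\Big)'+\Big(\frac1\mu-\frac1{\bar\mu}\Big)u_t+\frac{\theta_x}{\mu v}\big(1-\mu'(\theta)u_x\big).$$
The first two terms on the right have $L^2$ norms at most $C\|u_x\|$ and $C\|u_x\|^2$. The last two have norms at most $C_N\|\theta_x\|(1+\|u_{xx}\|)$. Since $\|w\|\le C_N$,
$$\frac d{dt}\|w\|^2+c\|w\|^2\le C\|u_x\|^2(1+\|w\|^2)+C_N\|\theta_x\|\big(\|\theta_x\|+\|u_{xx}\|\big).\tag{2.45}$$
The last term has time integral at most $C_N\lambda^{-1/2}$. By Gronwall's inequality, $\sup\|w\|^2+\int_0^T\|w\|^2dt\le C$.

Multiply the momentum equation by $-u_{xx}$. Using $\|n\|+\|\theta_x\|\le C$ and $\|u_x\|_\infty^2\le2\|u_x\|\|u_{xx}\|$, we get
$$\frac d{dt}\|u_x\|^2+c\|u_{xx}\|^2\le C\big(\|u_x\|^2+\|w\|^2+\|\theta_x\|^2\big).\tag{2.46}$$
Thus $\mathcal M(T)\le N_1$, where $N_1\ge\mathcal M(0)$ does not depend on $N$. Take $N=2N_1$ and $\lambda_1$ correspondingly large. By continuity of $\mathcal M$ and Lemma 2.1, the solution is global and $\mathcal M(T)\le N_1$ for all $T$.

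Finally, $N$ is now fixed, and (2.44) gives
$$\hat E'+c\|u_x\|^2\le CQ,\qquad\text{where}\quad 0\le\hat E\le C\big(\|u_x\|^2+\|w\|^2\big).$$
Let $\hat W=Q+\|u_x\|^2+L_1\|w\|^2+L_2\hat E$. Choose $L_1$ large, then $L_2$ large, and then increase $\lambda_1$. The last inequality together with (2.42), (2.45) and (2.46) yields $\hat W'+c\hat W\le0$. With (2.2), this proves (1.11). $\square$

*Proof of Theorem 1.1.* Fix $\lambda_1$ as in Lemma 2.10. That lemma covers $\lambda\ge\lambda_1$. If $\lambda\le\lambda_1$, then (1.9) gives $\varepsilon\le(1+\lambda_1)/\Lambda_0$, so it suffices to treat small $\varepsilon$.

Let $N_0\ge\mathcal N(0)$ be the bound for $\mathcal N$ given by Lemma 2.9 in case (b). It does not depend on $N$. Take $N=2N_0$, and fix $\lambda_0\in(0,1]$ so that the smallness required in case (b) holds for $\lambda\le\lambda_0$. Use case (a) for $\lambda_0\le\lambda\le\lambda_1$.

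Choose $\delta\le1/(2K)$ admissible in Lemma 2.7 for both values of $B$. Then choose $\Lambda_0$ so large that $\varepsilon\le\delta$ and that the last bound in (2.41) is at most $\delta/2$ in both cases.

The functions $\mathcal F$ and $\mathcal N$ are continuous, and $\mathcal F(0)=0$. Lemma 2.9 improves the assumption $\mathcal F(T)\le\delta$ to $\mathcal F(T)\le\delta/2$. In case (b), it also improves $\mathcal N(T)\le2N_0$ to $\mathcal N(T)\le N_0$. Hence (2.12), (2.25) and (2.41) hold on the maximal interval of existence. By Lemma 2.1 this interval is $[0,\infty)$, and (1.10) and (1.11) follow. $\square$

*Proof of Theorem 1.2.* For $\varepsilon=0$ and $\lambda=1$ we have $\mathcal F\equiv0$. Case (a) therefore gives global existence, (1.10) and exponential decay for all data.

For $\lambda=1$ and small $\varepsilon>0$, the estimates above bound the solutions in the class (1.7) uniformly in $\varepsilon$. They are therefore relatively compact in $C([0,1]\times[0,T])$ for each $T$. Since $f\to0$ by (2.41), every limit as $\varepsilon\to0$ is a strong solution of (1.12), (1.6). By uniqueness, the whole family converges. The decay in (2.41) is uniform in $\varepsilon$, and $\theta_\infty\to\int_0^1\theta_0\,dx$. Hence the convergence is uniform on $[0,1]\times[0,\infty)$. $\square$

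## References

[1] Antontsev, S. N., Kazhikhov, A. V., Monakhov, V. N.: *Boundary Value Problems in Mechanics of Nonhomogeneous Fluids.* North-Holland, 1990.

[2] Chapman, S., Cowling, T. G.: *The Mathematical Theory of Non-Uniform Gases*, 3rd ed. Cambridge University Press, 1970.

[3] Chen, H.: Global strong solution to one-dimensional full compressible Navier–Stokes equations with temperature-dependent transport coefficients. arXiv:2612.30955.

[4] Hoff, D.: Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data. J. Differential Equations 120 (1995).

[5] Huang, B., Shi, X.: Nonlinearly exponential stability of compressible Navier–Stokes system with degenerate heat-conductivity. J. Differential Equations 268 (2020); arXiv:1809.00467.

[6] Jenssen, H. K., Karper, T. K.: One-dimensional compressible flow with temperature dependent transport coefficients. SIAM J. Math. Anal. 42 (2010).

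[7] Kazhikhov, A. V., Shelukhin, V. V.: Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas. J. Appl. Math. Mech. 41 (1977).

[8] Ladyzhenskaya, O. A., Solonnikov, V. A., Ural'tseva, N. N.: *Linear and Quasi-linear Equations of Parabolic Type.* American Mathematical Society, 1968.

[9] Li, J.: Global well-posedness of the 1D compressible Navier–Stokes equations with constant heat conductivity and nonnegative density. SIAM J. Math. Anal. 51 (2019); arXiv:1801.09395.

[10] Li, Y., Lu, P., Shang, Z.: Global strong solutions to the 1D full compressible Navier–Stokes equations with temperature-dependent coefficients and vacuum. arXiv:2610.04894.

[11] Liu, H., Yang, T., Zhao, H., Zou, Q.: One-dimensional compressible Navier–Stokes equations with temperature dependent transport coefficients and large data. SIAM J. Math. Anal. 46 (2014); arXiv:1305.5755.

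[12] Nishida, T., Smoller, J. A.: Solutions in the large for some nonlinear hyperbolic conservation laws. Comm. Pure Appl. Math. 26 (1973).

[13] Pan, R., Zhang, W.: Compressible Navier–Stokes equations with temperature dependent heat conductivity. Commun. Math. Sci. 13 (2015).

[14] Sun, Y., Zhang, J., Zhao, X.: Nonlinearly exponential stability for the compressible Navier–Stokes equations with temperature-dependent transport coefficients. J. Differential Equations 286 (2021).

[15] Wan, L., Wang, T.: Symmetric flows for compressible heat-conducting fluids with temperature dependent viscosity coefficients. J. Differential Equations 262 (2017); arXiv:1702.07896.

[16] Wang, T., Zhao, H.: One-dimensional compressible heat-conducting gas with temperature-dependent viscosity. Math. Models Methods Appl. Sci. 26 (2016); arXiv:1505.05252.
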